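\documentclass[10pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}

\title{Entire solutions to the Faddeev model in every Hopf class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every homotopy class of maps $u:\R^3\cup\{\infty\}\to\Sp^2$ contains a nonconstant continuous critical point of the Faddeev energy
$$E(u)=\int_{\R^3}\left(|\nabla u|^2+|u^*\omega|^2\right),$$
where $\omega$ is the area form of $\Sp^2$. The class with Hopf invariant $Q\neq0$ contains at least one for each positive divisor of $Q$, and the trivial class contains infinitely many.
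\end{abstract}

\section{Introduction}
\label{sec:introduction}

The subject of this paper is the existence of solitons with a prescribed Hopf invariant in the Faddeev model. The energy of a map $u:\R^3\to\Sp^2$ in this model is
\begin{equation}
\label{eq:energy}
E(u):=\int_{\R^3}\Big(|\nabla u|^2+\sum_{i<j}F_{ij}^2\Big),\qquad F_{ij}:=u\cdot(\partial_iu\times\partial_ju).
\end{equation}
The $F_{ij}$ are the components of the pullback $u^*\omega$ of the area form. Set $\e:=(0,0,1)$ and
$$X:=\{u\in W^{1,2}_{\mathrm{loc}}(\R^3,\Sp^2):u-\e\in L^6(\R^3),\ E(u)<\infty\}.$$
The solitons are the solutions, in the sense of distributions, to the Euler--Lagrange problem
\begin{equation}
\label{prob}
\sum_i\partial_i\Big(u\times\partial_iu+\sum_jF_{ij}\,\partial_ju\Big)=0,\qquad u\in X.
\end{equation}

Faddeev \cite{f} proposed this model in the 1970s, expecting it to have ring-like solitons labelled by the Hopf invariant $Q\in\pi_3(\Sp^2)=\Z$. Numerical evidence for them is abundant; see \cite{fn,gh,bs,s}. The rigorous theory has focused on the infimum $E_Q$ of the energy among maps with Hopf invariant $Q$. Vakulenko and Kapitanski \cite{vk} showed that $E_Q\geq c|Q|^{3/4}$. Lin and Yang \cite{ly1} proved that $E_Q\leq C|Q|^{3/4}$ and deduced that $E_Q$ is attained for $Q$ in an infinite set of integers, which their argument does not identify. They showed in \cite{ly2} that this set contains $\pm1$. We know of no published proof that \eqref{prob} has a solution for any specified $Q$ with $|Q|\geq2$, nor that it has a nonconstant solution with $Q=0$.

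The obstacle is the invariance under translations. A minimizing sequence may break into pieces that drift apart, and none of the pieces need have the prescribed invariant. This does not happen on a closed three-manifold, where minimizers were obtained by Auckly and Kapitanski \cite{ak}; see \cite{glz,wz} for recent sharp results on $\Sp^3$. We also refer to \cite{bm} for Hopf solitons in a related model of frustrated magnets.

For problems with a critical Sobolev exponent, Clapp \cite{c} and Clapp and Lopez Rios \cite{cl} overcame a similar lack of compactness by imposing symmetries that involve a change of sign. Their groups allow a minimizing sequence to concentrate only at fixed points, and the limit profile inherits the sign change, so it is an entire solution of a new kind. We adapt this idea to the Faddeev model. Two maps will be called \emph{congruent} if they differ by isometries of $\R^3$ and of $\Sp^2$.

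\begin{theorem}
\label{thm:main}
For every $Q\in\Z$, the problem \eqref{prob} has a nonconstant solution which is continuous on $\R^3\cup\{\infty\}$ and has Hopf invariant $Q$. If $Q\neq0$, the number of pairwise noncongruent solutions with these properties is at least the number of positive divisors of $Q$. If $Q=0$, it is infinite.
\end{theorem}

More precisely, we obtain an axially symmetric solution with $Q=nm$ for every pair of winding numbers $n\geq1$ and $m\neq0$. This ansatz goes back to Kundu and Rybakov \cite{kr}. It was studied numerically in \cite{fn,gh}, and the resulting types are denoted by $\mathcal{A}_{n,m}$ in \cite{s}. Our solutions also have a divergence-free stress-energy tensor.

Two limitations should be pointed out. Like the minimizers in \cite{ly1,ly2}, our solutions are weak ones: we prove that they are continuous, but not that they are smooth. Moreover, they satisfy $E(u)\geq8\pi^3|Q|$, so they are not global minimizers when $|Q|$ is large. We do not decide whether $E_Q$ is attained for every $Q$.

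The group we use is generated by the rotations about an axis and a half-turn that reverses this axis. The half-turn changes the sign of one component of the map. In contrast with \cite{cl}, there are orbits with exactly two points, and a pair of solitons may escape along the axis. We compensate for this by exploiting the sign change twice. First, it forces a ray to be mapped into a great circle, so a symmetric map has two degrees $d_+$ and $d_-$, one for each hemisphere. The Hopf invariant is $n(d_++d_-)$, and it may be lost in a weak limit, but the difference $d_+-d_-$ cannot; see Theorem \ref{thm:profile}. Second, taking the absolute value of the sign-changing component on one side of the ray preserves the energy and turns the degrees $(d_+,d_-)$ into $(d_+-d_-,0)$. This restores the Hopf invariant.

Section \ref{sec:profile} introduces the symmetries and the two degrees, and describes the limit profile of a sequence with bounded energy. Theorem \ref{thm:main} is proved in Section \ref{sec:existence}. In the appendix we show that symmetric minimizers solve \eqref{prob} and are continuous.

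\section{The limit profile of a symmetric sequence of maps}
\label{sec:profile}

Let $R_\theta$ be the rotation by the angle $\theta$ about the third axis, and set $\gamma:=\mathrm{diag}(1,-1,-1)$ and $\sigma:=\mathrm{diag}(1,-1,1)$. Let $G$ be the compact group generated by $\gamma$ and all the $R_\theta$. Fix an integer $n\geq1$ and let $\phi=\phi_n:G\to O(3)$ be the homomorphism given by
$$\phi(R_\theta):=R_{n\theta},\qquad\phi(\gamma):=\sigma.$$
We work in the space of \emph{$\phi$-equivariant} maps
$$X^\phi:=\{u\in X:u\circ g=\phi(g)u\ \text{ for all }g\in G\}.$$

Let $(r,\theta,z)$ be cylindrical coordinates. The half-plane $\Pi:=\{(r,z):r>0\}$ is oriented by $\dd z\wedge\dd r$, and $\Pi^+:=\Pi\cap\{z>0\}$. Functions on $\Pi$ are integrated with respect to $\dd r\,\dd z$. Every $u\in X^\phi$ has the form
\begin{equation}
\label{eq:profile}
u=R_{n\theta}\,v(r,z),\qquad v\in W^{1,2}_{\mathrm{loc}}(\Pi,\Sp^2),\qquad v(r,-z)=\sigma v(r,z).
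\end{equation}
We call $v$ the \emph{section} of $u$. Its component $v_2$ is odd in $z$, so it has zero trace on the ray $z=0$.

Let $f\in[0,\pi]$ be the distance to $\e$ in $\Sp^2$ and let $\psi$ be the longitude. We use the same letters for their compositions with $v$, and we put
$$h:=1-v_3,\qquad s:=\sin f,\qquad\nu:=s\,\dd\psi,\qquad J:=v\cdot(\partial_zv\times\partial_rv).$$
Here $\nu$ means $(v_1\dd v_2-v_2\dd v_1)/s$ where $s>0$, and $0$ where $s=0$. Almost everywhere we have that
$$|\nabla v|^2=|\dd f|^2+|\nu|^2,\qquad|J|=|\dd f\wedge\nu|,\qquad|\nabla h|=s|\dd f|.$$
The functions $h$ and $J$ are even in $z$. As $\partial_\theta u=n\,\e\times u$, one computes
\begin{equation}
\label{eq:pullback}
|\nabla u|^2=|\nabla v|^2+\frac{n^2s^2}{r^2},\qquad u^*\omega=J\,\dd z\wedge\dd r+n\,\dd h\wedge\dd\theta.
\end{equation}
Hence $E(u)=2\pi\int_\Pi\cL(v)=4\pi\int_{\Pi^+}\cL(v)$, where
\begin{equation}
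\label{eq:density}
\cL(v):=r\left(|\dd f|^2+|\nu|^2+|\dd f\wedge\nu|^2\right)+\frac{n^2}{r}\,s^2\left(1+|\dd f|^2\right).
\end{equation}
The arithmetic-geometric mean and Cauchy--Schwarz inequalities give
\begin{equation}
\label{eq:pointwise}
\cL(v)\geq2ns\sqrt{(|\nu|^2+J^2)(|\dd f|^2+1)}\geq2ns\left(|\nu||\dd f|+|J|\right)\geq4ns|J|.
\end{equation}

The axis has zero capacity: there are Lipschitz functions $0\leq\eta_k\leq1$ on $\R^3$ which vanish near the axis, with $\eta_k\to1$ a.e. and $\nabla\eta_k\to0$ in $L^2_{\mathrm{loc}}$. Note also that $|u-\e|^2=2h$. So, conversely, every $v$ as in \eqref{eq:profile} with $\int_\Pi(\cL(v)+rh^3)<\infty$ is the section of a map in $X^\phi$.

We begin by showing that the region where $v$ is far from $\e$ can neither approach the axis nor move away from it.

\begin{lemma}
\label{lem:tight}
Let $u\in X^\phi$ with $E(u)\leq E_0$.
\begin{enumerate}
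\item[$(a)$] $\int_\Pi(r^{-3}h^2+rh^3)\leq C(E_0)$.
\item[$(b)$] For every $\varepsilon>0$, \ $\int_{\{h\geq\varepsilon\}}(r+r^{-1})(|J|+|\nabla v|)\leq C(E_0,\varepsilon)$.
\item[$(c)$] $r^{-1}h^2$ and $hJ$ are integrable in $\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a):$ The bound for $rh^3$ is Sobolev's inequality for $u-\e$. By \eqref{eq:density}, $\int_\Pi r^{-1}|\nabla h|^2\leq E_0$. So, for a.e. $z$, the function $h(\cdot,z)$ has a limit $h_0(z)$ at $r=0$, and
$$\int_\R|h(r,z)-h_0(z)|^2\,\dd z\leq r^2E_0.$$
There are $r_k\to0$ such that $h(r_k,\cdot)\in L^3(\R)$ and $\partial_zh(r_k,\cdot)\to0$ in $L^2(\R)$. Therefore $h_0$ is constant and belongs to $L^2(\R)+L^3(\R)$, i.e., $h_0=0$. Hardy's inequality now yields $\int_\Pi r^{-3}h^2\leq\int_\Pi r^{-1}|\partial_rh|^2\leq E_0$.

$(b):$ By $(a)$, $\int_{\{h\geq\varepsilon\}}(r+r^{-3})\leq C(E_0,\varepsilon)$. Since $\int_\Pi r(J^2+|\nabla v|^2)\leq E_0$ and $r^{-1}(r+r^{-1})^2\leq2(r+r^{-3})$, the claim follows from the Cauchy--Schwarz inequality.

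$(c):$ Where $h\leq1$ we have $r^{-1}h^2\leq r^{-1}s^2\leq\cL(v)$. Where $h\geq1$ we use $r^{-1}h^2\leq4(r+r^{-3})$. Finally, $2h|J|\leq r^{-1}h^2+rJ^2$.
\end{proof}

Let $S_\pm:=\{y\in\Sp^2:\pm y_2>0\}$. The point $\e$ lies on the common boundary of these open hemispheres.

\begin{lemma}
\label{lem:stokes}
Let $u\in X^\phi$, let $\beta$ be a smooth $1$-form on $\Sp^2$ which vanishes near $\e$, and let $\zeta$ be a bounded Lipschitz function on $\Pi$. Assume either that $\zeta=0$ in a strip $|z|<z_0$, or that $\mathrm{supp}(\beta)\subset S_+\cup S_-$. Then
\begin{equation}
\label{eq:stokes}
\int_{\Pi^+}\left(\zeta\,v^*\dd\beta+\dd\zeta\wedge v^*\beta\right)=0.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\zeta$ is supported in a compact rectangle $[r_1,r_2]\times[-L,L]$ in $\Pi$. In the first case, \eqref{eq:stokes} is obtained by extending $\beta$ to $\R^3$, mollifying $v$ and applying Stokes' theorem. In the second case we have $|v^*\beta|\leq C|v_2||\nabla v|$. We multiply $\zeta$ by a function of $z$ which equals $0$ for $z\leq\delta/2$, equals $1$ for $z\geq\delta$ and is affine in between. With $T_\delta:=(r_1,r_2)\times(0,\delta)$, the additional term in \eqref{eq:stokes} is bounded by
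$$\frac C\delta\int_{T_\delta}|v_2||\nabla v|\leq C\int_{T_\delta}|\nabla v|^2,$$
because $v_2$ has zero trace on $z=0$. It tends to $0$ with $\delta$.

For general $\zeta$, take $\chi_k\in\mathcal{C}_c^\infty(\Pi,[0,1])$, equal to $1$ on open sets that exhaust $\Pi$, with $|\nabla\chi_k|\leq C(1+r^{-1})$. Apply \eqref{eq:stokes} to $\chi_k\zeta$ and pass to the limit using Lemma \ref{lem:tight}$(b)$ and dominated convergence.
\end{proof}

Next we define the two degrees. The use of the area formula to prove that they are integers is standard; cf. \cite{em,gms}.

\begin{lemma}
\label{lem:degrees}
For each $u\in X^\phi$ there are integers $d_+(u)$ and $d_-(u)$ such that
\begin{equation}
\label{eq:degrees}
\int_{\Pi^+}\rho(v)J=d_+(u)\int_{S_+}\rho\,\omega+d_-(u)\int_{S_-}\rho\,\omega
\end{equation}
for every Borel function $\rho:\Sp^2\to\R$ with $\rho(v)J\in L^1(\Pi^+)$. Moreover,
\begin{equation}
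\label{eq:lower}
E(u)\geq8\pi^3n\left(|d_+(u)|+|d_-(u)|\right).
\end{equation}
\end{lemma}

\begin{proof}
By the area formula for Sobolev maps \cite[Chapter 3]{gms}, there is a set $\Pi_0$ of full measure in $\Pi^+$ such that
$$\int_A\rho(v)|J|=\int_{\Sp^2}\rho(y)\,\#(v^{-1}(y)\cap A\cap\Pi_0)\,\omega$$
for all measurable $A\subset\Pi^+$ and all Borel functions $\rho\geq0$. As $hJ$ is integrable, $v^{-1}(y)\cap\Pi_0$ is finite for a.e. $y$. Let $N(y)\in\Z$ be the sum of the signs of $J$ over this set. Then $N$ is locally integrable in $\Sp^2\smallsetminus\{\e\}$, and $\int_{\Pi^+}\rho(v)J=\int_{\Sp^2}\rho N\omega$ whenever $\rho(v)J$ is integrable.

If $\rho\in\mathcal{C}_c^\infty(S_+)$ has integral zero, then $\rho\,\omega=\dd\beta$ for a $1$-form $\beta$ with compact support in $S_+$. Lemma \ref{lem:stokes} with $\zeta=1$ gives $\int_{\Sp^2}\rho N\omega=0$. So $N$ is a.e. constant in $S_+$ and, likewise, in $S_-$. This proves \eqref{eq:degrees}.

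By \eqref{eq:pointwise}, $E(u)\geq16\pi n\int_{\Pi^+}s|J|$. Applying \eqref{eq:degrees} to the function $\sin f$ restricted to either hemisphere, and noting that $\int_{S_\pm}\sin f\,\omega=\pi^2/2$, we obtain \eqref{eq:lower}.
\end{proof}

For $a,b\in\Z$ we define
$$X^\phi_{a,b}:=\{u\in X^\phi:d_+(u)=a,\ d_-(u)=b\},\qquad c^\phi_{a,b}:=\inf_{u\in X^\phi_{a,b}}E(u).$$
We also fix $\rho_\pm\in\mathcal{C}_c^\infty(S_\pm)$ with $\int_{\Sp^2}\rho_\pm\omega=1$, so that $d_\pm(u)=\int_{\Pi^+}\rho_\pm(v)J$. Since $|\rho_\pm(v)|\leq Ch$, there is $\varepsilon_0>0$ with the following property. If the sections of $u,\tilde u\in X^\phi$ agree outside a set $U\subset\Pi$, then
\begin{equation}
\label{eq:same}
\int_U\big(h|J|+\tilde h|\tilde J|\big)<\varepsilon_0\quad\Longrightarrow\quad d_\pm(\tilde u)=d_\pm(u).
\end{equation}

We now compute the Hopf invariant. By the Fourier transform, every closed $2$-form in $L^1\cap L^2(\R^3)$ equals $\dd A$ for some $1$-form $A\in L^2$, and
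\begin{equation}
\label{eq:plancherel}
\int_{\R^3}A\wedge\dd A'=\int_{\R^3}A'\wedge\dd A\qquad\text{if }A,A',\dd A,\dd A'\in L^2.
\end{equation}
If $u\in X$, then $u^*\omega\in L^1\cap L^2$. When this form is closed, we set
$$Q(u):=\frac1{16\pi^2}\int_{\R^3}A\wedge u^*\omega,\qquad\text{where }A\in L^2,\ \dd A=u^*\omega.$$
By \eqref{eq:plancherel}, the choice of $A$ is irrelevant. Whitehead's formula \cite{w} states that $Q(u)$ is the Hopf invariant of $u$ if $u$ is smooth and constant near infinity.

\begin{lemma}
\label{lem:hopf}
If $u\in X^\phi_{a,b}$, then $u^*\omega$ is closed and $Q(u)=n(a+b)$. If, in addition, $u$ is continuous on $\R^3\cup\{\infty\}$, this integer is the Hopf invariant of its homotopy class.
\end{lemma}

\begin{proof}
Write \eqref{eq:pullback} as $u^*\omega=\alpha_1+\alpha_2$ with $\alpha_1:=J\,\dd z\wedge\dd r$. The two summands are pointwise orthogonal, so both are in $L^1\cap L^2$. The form $A_2:=nh\,\dd\theta$ is in $L^2$ by Lemma \ref{lem:tight}$(c)$. The identities $\dd\alpha_1=0$ and $\dd A_2=\alpha_2$ hold off the axis and, as the axis has zero capacity, they hold in $\R^3$.

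Choose $A_1\in L^2$ with $\dd A_1=\alpha_1$. The reflection $\theta\mapsto-\theta$ preserves $\alpha_1$ and reverses the orientation, so $\int A_1\wedge\alpha_1=0$. Also $A_2\wedge\alpha_2=0$. From \eqref{eq:plancherel} and \eqref{eq:degrees} we get
$$16\pi^2Q(u)=2\int_{\R^3}A_2\wedge\alpha_1=8\pi n\int_{\Pi^+}hJ=16\pi^2n(a+b).$$

Now let $u$ be continuous on $\R^3\cup\{\infty\}$. By Lemma \ref{lem:tight}$(a)$, $u=\e$ on the axis and at infinity. Let $P:\Sp^2\to\Sp^2$ be given by $(f,\psi)\mapsto(p(f),\psi)$, where $p:[0,\pi]\to[0,\pi]$ is smooth, vanishes near $0$ and is the identity near $\pi$. Then $P$ is homotopic to the identity, and $P\circ v=\e$ outside a compact subset of $\Pi$. Mollifying $P\circ v$ with radial kernels and normalizing, we obtain sections $v_k$ which converge to $P\circ v$ uniformly and in $W^{1,2}$. The corresponding maps $u_k\in X^\phi$ are smooth, constant near infinity, and homotopic to $u$ for large $k$. By the first part and \eqref{eq:degrees}, their Hopf invariants are
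$$Q(u_k)=\frac n{2\pi}\int_{\Pi^+}v_k^*\omega\longrightarrow\frac n{2\pi}\int_{\Pi^+}v^*(P^*\omega)=n(a+b).$$
This proves the second statement.
\end{proof}

The following result says that a weak limit can only lose the same amount of both degrees, and that this loss has a definite cost.

\begin{theorem}
\label{thm:profile}
Let $(u_k)$ be a sequence in $X^\phi_{a,b}$ with bounded energy. Then a subsequence converges a.e. to a map $u\in X^\phi$, and there is $l\in\Z$ such that, along this subsequence,
\begin{enumerate}
\item[\emph{(i)}] $u\in X^\phi_{a-l,\,b-l}$,
\item[\emph{(ii)}] $E(u)+16\pi^3n|l|\leq\liminf\limits_{k\to\infty}E(u_k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $u_k\to u$ a.e., that $\nabla u_k\rightharpoonup\nabla u$ weakly in $L^2$ and that $u-\e\in L^6$. The vector fields
$$\partial_iu_k\times\partial_ju_k=\tfrac12\left[\partial_i(u_k\times\partial_ju_k)-\partial_j(u_k\times\partial_iu_k)\right]$$
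converge to $\partial_iu\times\partial_ju$ in the sense of distributions. They are equal to $F_{ij}(u_k)u_k$, so they are bounded in $L^2$ and converge weakly there. Taking the scalar product with $u_k$, we see that $u_k^*\omega\rightharpoonup u^*\omega$ weakly in $L^2$. It follows that $u\in X^\phi$ and that the energy is lower semicontinuous on every measurable set. For the sections we have
\begin{equation}
\label{eq:weak}
v_k\to v\ \text{ a.e.},\qquad\nabla v_k\rightharpoonup\nabla v,\quad J_k\rightharpoonup J\quad\text{weakly in }L^2_{\mathrm{loc}}(\Pi).
\end{equation}

(i) The form $(\rho_+-\rho_-)\omega$ has integral zero and compact support in $\Sp^2\smallsetminus\{\e\}\cong\R^2$. So it equals $\dd\beta$ for some $1$-form $\beta$ which vanishes near $\e$. Let $\chi=\chi(z)$ be a Lipschitz function which equals $1$ for $z\leq1$ and $0$ for $z\geq2$. Lemma \ref{lem:stokes} with $\zeta=1-\chi$ yields
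$$a-b=\int_{\Pi^+}v_k^*\dd\beta=\int_{\{0<z<2\}}\left(\chi\,v_k^*\dd\beta+\dd\chi\wedge v_k^*\beta\right).$$
The same formula with $v$ in place of $v_k$ gives $d_+(u)-d_-(u)$. By Lemma \ref{lem:tight}$(b)$, the region where $r<\delta$ or $r>1/\delta$ contributes at most $C\delta$ to these integrals, uniformly in $k$. In the remaining rectangle we pass to the limit using \eqref{eq:weak}. Letting $\delta\to0$, we get $d_+(u)-d_-(u)=a-b$. This is (i), with $l:=a-d_+(u)$.

(ii) Let $K\subset\Pi^+$ be compact. By \eqref{eq:pointwise} and \eqref{eq:degrees},
\begin{align*}
E(u_k)&\geq4\pi\int_K\cL(v_k)+16\pi n\Big|\int_{\Pi^+\smallsetminus K}s_kJ_k\Big|\\
&=4\pi\int_K\cL(v_k)+16\pi n\Big|\frac{\pi^2}2(a+b)-\int_Ks_kJ_k\Big|.
\end{align*}
We let $k\to\infty$, using \eqref{eq:weak}, and then let $K$ exhaust $\Pi^+$. Since $\int_{\Pi^+}sJ=\frac{\pi^2}2(a+b-2l)$, we obtain (ii).
\end{proof}

\section{Entire solutions with prescribed Hopf invariant}
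\label{sec:existence}

We first need some test maps.

\begin{lemma}
\label{lem:examples}
The set $X^{\phi_n}_{a,b}$ is nonempty for all $n\geq1$ and $a,b\in\Z$. Moreover, there is $n_0$ such that $c^{\phi_n}_{1,-1}<32\pi^3n$ for every $n\geq n_0$.
\end{lemma}

\begin{proof}
Let $B\subset\Pi$ be a closed disk of radius $\pi/\sqrt2$ centered at a point $(r_0,0)$, and write $(r-r_0,z)=(t\cos\vartheta,t\sin\vartheta)$. For $\epsilon_1,\epsilon_2\in\{1,-1\}$ define
$$v:=(\epsilon_1\sin f\cos\vartheta,\ \epsilon_2\sin f\sin\vartheta,\ \cos f),\qquad f:=\pi-\sqrt2\,t,\qquad\text{in }B.$$
This map is Lipschitz, has the symmetry in \eqref{eq:profile}, and equals $\e$ on $\partial B$. It sends the open upper half of $B$ diffeomorphically onto $S_+$ or $S_-$, according to the sign $\epsilon_2$, and the orientation can be prescribed by choosing $\epsilon_1$. Using $|a|+|b|$ disjoint disks and setting $v:=\e$ elsewhere, we obtain an element of $X^{\phi_n}_{a,b}$.

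In $B$ the forms $\dd f$ and $\nu$ are orthogonal, $|\dd f|^2=2$ and $|\nu|=s/t$. As
$$\int_B|\nu|^2=2\pi\int_0^\pi\frac{\sin^2t}{t}\,\dd t\leq2\pi\Big(\frac12+\log\pi\Big)<11,$$
we get that
\begin{align*}
I_1&:=\int_B\left(|\dd f|^2+|\nu|^2+|\dd f\wedge\nu|^2\right)<\pi^3+33<65,\\
I_2&:=\int_Bs^2\left(1+|\dd f|^2\right)=\tfrac34\pi^3.
\end{align*}
Thus $I_1I_2<49\pi^3<16\pi^4$. For large $n$, take two disks with centers at $r_0=n\sqrt{I_2/I_1}$ and at $r_0+5$, and choose the signs so that the degrees are $(1,-1)$. In both disks $r=r_0+O(1)$, so \eqref{eq:density} gives
$$c^{\phi_n}_{1,-1}\leq4\pi\Big(r_0I_1+\frac{n^2}{r_0}I_2\Big)+O(1)=8\pi n\sqrt{I_1I_2}+O(1).$$
Since $8\pi\sqrt{I_1I_2}<32\pi^3$, the claim follows.
\end{proof}

The next lemma is a version of the classical device of replacing a function by its absolute value.

\begin{lemma}
\label{lem:fold}
For every $u\in X^\phi_{a,b}$ there is $\tilde u\in X^\phi_{a-b,\,0}$ with $E(\tilde u)=E(u)$.
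\end{lemma}

\begin{proof}
Set $\tilde v:=(v_1,\mathrm{sgn}(z)|v_2|,v_3)$. As $v_2$ has zero trace on $z=0$, this map belongs to $W^{1,2}_{\mathrm{loc}}(\Pi,\Sp^2)$. It has the symmetry in \eqref{eq:profile}, and $\tilde h=h$ and $\cL(\tilde v)=\cL(v)$ a.e. So it is the section of a map $\tilde u\in X^\phi$ with $E(\tilde u)=E(u)$.

In $\Pi^+$ the map $\tilde v$ omits $S_-$, hence $d_-(\tilde u)=0$. Moreover, $(\tilde v,\tilde J)=(v,J)$ where $v_2>0$, and $(\tilde v,\tilde J)=(\sigma v,-J)$ where $v_2<0$. By \eqref{eq:degrees},
$$d_+(\tilde u)=\int_{\Pi^+}\rho_+(v)J-\int_{\Pi^+}\rho_+(\sigma v)J=a-b,$$
as required.
\end{proof}

\begin{theorem}
\label{thm:existence}
The energy attains its minimum on $X^{\phi_n}_{m,0}$ for all $n\geq1$ and $m\in\Z$. It also attains its minimum on $X^{\phi_n}_{1,-1}$ for all $n\geq n_0$.
\end{theorem}

\begin{proof}
Write $\phi=\phi_n$ and apply Theorem \ref{thm:profile} to a minimizing sequence in $X^\phi_{m,0}$. We obtain $l\in\Z$ and $u\in X^\phi_{m-l,-l}$ with
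$$E(u)+16\pi^3n|l|\leq c^\phi_{m,0}.$$
By Lemma \ref{lem:fold}, $c^\phi_{m,0}\leq E(u)$. So $l=0$ and $u$ is a minimizer.

Now take a minimizing sequence in $X^\phi_{1,-1}$. Its limit profile $u$ lies in $X^\phi_{1-l,-1-l}$ for some $l\in\Z$, so $E(u)\geq16\pi^3n$ by \eqref{eq:lower}. Theorem \ref{thm:profile} and Lemma \ref{lem:examples} give
$$16\pi^3n(1+|l|)\leq E(u)+16\pi^3n|l|\leq c^\phi_{1,-1}<32\pi^3n.$$
Again $l=0$ and $u$ is a minimizer.
\end{proof}

It remains to see that different symmetries produce different solutions.

\begin{lemma}
\label{lem:distinct}
Let $u\in X^{\phi_n}$ and $u'\in X^{\phi_{n'}}$ be nonconstant and continuous on $\R^3\cup\{\infty\}$. If they are congruent, then $n=n'$.
\end{lemma}

\begin{proof}
The isometry of $\Sp^2$ which relates the two maps fixes $\e$, their value at infinity. So there is a line $\mathfrak{a}$ such that composing $u$ with the rotation by $\theta$ about $\mathfrak{a}$ gives $R_{\pm n'\theta}u$. If $\mathfrak{a}$ is the third axis, then $R_{n\theta}u=R_{\pm n'\theta}u$ for all $\theta$. As $u$ takes values other than $\pm\e$, we get $n=n'$.

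Otherwise, $h=1-u_3$ is invariant under the rotations about two different lines. The group they generate preserves the nonempty compact set where $h$ attains its maximum, so it has a fixed point. This point lies on both lines, and the group consists of all rotations about it. Hence $h$ is radial with respect to a point of the third axis. But $h$ vanishes on this axis, so $h\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $Q\neq0$, for each positive divisor $n$ of $Q$ let $u_n$ be a minimizer on $X^{\phi_n}_{Q/n,\,0}$. If $Q=0$, for each $n\geq n_0$ let $u_n$ be a minimizer on $X^{\phi_n}_{1,-1}$. These maps exist by Theorem \ref{thm:existence}, and they are nonconstant by \eqref{eq:lower}. Lemmas \ref{lem:symcrit} and \ref{lem:continuity} show that they solve \eqref{prob} and are continuous on $\R^3\cup\{\infty\}$. Their Hopf invariant is $Q$ by Lemma \ref{lem:hopf}, and no two of them are congruent by Lemma \ref{lem:distinct}.
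\end{proof}

\appendix

\section{Appendix}
\label{sec:appendix}

Throughout this appendix $u\in X^\phi_{a,b}$ satisfies $E(u)=c^\phi_{a,b}$, and $v$ is its section. The first lemma is an instance of the principle of symmetric criticality; cf. \cite{kl}. We prove it by averaging, as in \cite{cl}.

\begin{lemma}
\label{lem:symcrit}
The map $u$ solves \eqref{prob}. Moreover, $\sum_i\partial_iT_{ij}=0$ in the sense of distributions, where
$$T_{ij}:=2\,\partial_iu\cdot\partial_ju+2\sum_kF_{ik}F_{jk}-\delta_{ij}\left(|\nabla u|^2+|u^*\omega|^2\right).$$
\end{lemma}

\begin{proof}
We start with an observation. Let $u_t\in X^\phi$ be such that $u_t\to u$ in $L^2_{\mathrm{loc}}$ and $E(u_t)\to E(u)$ as $t\to0$. By \eqref{eq:lower}, the degrees of $u_t$ take finitely many values for small $t$. By Theorem \ref{thm:profile}, any pair of degrees that occurs along a sequence $t_k\to0$ equals $(a,b)$. Hence $u_t\in X^\phi_{a,b}$, and $E(u_t)\geq E(u)$, for small $t$.

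Let $\Xi\in\mathcal{C}_c^\infty(\R^3,\mathfrak{so}(3))$, write $\Xi y=\xi\times y$, and set $u_t:=\exp(t\Xi)u$. Then $\partial_iu_t=\exp(t\Xi)(\partial_iu+q_i\times u)$, where $q_i=t\,\partial_i\xi+O(t^2)$ is smooth and compactly supported. Consequently,
$$F_{ij}(u_t)=F_{ij}+q_i\cdot\partial_ju-q_j\cdot\partial_iu+u\cdot(q_i\times q_j).$$
So $u_t\in X$, the function $t\mapsto E(u_t)$ is differentiable, and its derivative at $0$ is
$$\mathcal{D}(\Xi):=2\int_{\R^3}\sum_i\partial_i\xi\cdot\Big(u\times\partial_iu+\sum_jF_{ij}\,\partial_ju\Big).$$
For $g\in G$ put $(g\Xi)(x):=\phi(g)\Xi(g^{-1}x)\phi(g)^{-1}$. As $u$ is $\phi$-equivariant, $\exp(t\,g\Xi)u=\phi(g)\,u_t\circ g^{-1}$, and this map has the same energy as $u_t$. Thus $\mathcal{D}(g\Xi)=\mathcal{D}(\Xi)$. By Fubini's theorem, $\mathcal{D}(\Xi)=\mathcal{D}(\bar\Xi)$, where $\bar\Xi$ is the average of $g\Xi$ over $G$. The maps $\exp(t\bar\Xi)u$ belong to $X^\phi$, so $\mathcal{D}(\bar\Xi)=0$ by the initial observation. This proves \eqref{prob}.

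For $\eta\in\mathcal{C}_c^\infty(\R^3,\R^3)$, a change of variables shows that the energy of $u\circ(\mathrm{id}+t\eta)$ has derivative $\int_{\R^3}\sum_{i,j}T_{ij}\partial_i\eta_j$ at $t=0$. The same argument, with $(g\eta)(x):=g\,\eta(g^{-1}x)$, shows that this derivative is zero.
\end{proof}

To prove continuity we combine maximum principles with the Courant--Lebesgue lemma. This is the classical strategy in dimension two; see \cite{fh} for a model functional involving the Jacobian. The anisotropic term $s^2|\dd f|^2$ in \eqref{eq:density} calls for an additional argument, which is given in Step 3 below.

\begin{lemma}
\label{lem:continuity}
The map $u$ has a representative which is continuous on $\R^3\cup\{\infty\}$.
\end{lemma}

\begin{proof}
For $0<\delta<\frac12$, let $\tau$ be the odd $2\pi$-periodic function such that $\tau(t)=t$ in $[0,\delta]$ and $\tau(t)=\delta(\pi-t)/(\pi-\delta)$ in $[\delta,\pi]$. Then $|\tau'|<1$ in $(\delta,\pi)$, and $\tau(t)\leq t$ and $\sin\tau(t)\leq\sin t$ in $[0,\pi]$. Given $\psi_0$, we consider the Lipschitz maps of $\Sp^2$ into itself
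$$\Phi_\delta(f,\psi):=(\tau(f),\psi),\qquad\Psi_\delta(f,\psi):=(f,\psi_0+\tau(\psi-\psi_0)).$$
They are retractions onto the cap $\{f\leq\delta\}$ and onto the lune $\{|\psi-\psi_0|\leq\delta\}$, respectively.

Composing $v$ with $\Phi_\delta$ multiplies $\dd f$ by $\tau'(f)$, and multiplies $s$ and $\nu$ by $\sin\tau(f)/\sin f$. Composing it with $\Psi_\delta$ multiplies $\nu$ by $\tau'(\psi-\psi_0)$. So neither operation increases $\cL(v)$ or $|J|$. The first one strictly decreases $\cL(v)$ where $f>\delta$ and $\dd f\neq0$. The second one does so where $v$ is outside the lune and $\nu\neq0$.

\medskip
\emph{Step 1: the axis and infinity.} By \eqref{eq:density} and Lemma \ref{lem:tight}$(a)$,
$$\int_\Pi(r+r^{-1})\left(|\nabla h|^2+h^3\right)<\infty.$$
On almost every vertical line and horizontal half-line in $\Pi$ we have that $\sup h^{5/2}\leq C\int(|\nabla h|^2+h^3)$. The weight $r+r^{-1}$ is at least $2$ and is integrable neither at $0$ nor at $\infty$. So there are rectangles $\Sigma=(r_1,r_2)\times(-L,L)$, which exhaust $\Pi$, such that $f<\delta$ on $\partial\Sigma$. Choose one with $\int_{\Pi\smallsetminus\Sigma}h|J|<\varepsilon_0/2$, and replace $v$ by $\Phi_\delta\circ v$ outside $\Sigma$. This does not increase $h$, so by \eqref{eq:same} we obtain a map in $X^\phi_{a,b}$. Since $u$ is a minimizer, $\dd f=0$ a.e. in $\{f>\delta\}\smallsetminus\Sigma$.

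Thus the function which equals $(f-\delta)^+$ outside $\Sigma$ and $0$ in $\Sigma$ has zero gradient, and so it vanishes. We have shown that, for every $\delta$, $f\leq\delta$ a.e. outside a compact subset of $\Pi$. It remains to prove that $v$ is continuous in $\Pi$.

\medskip
\emph{Step 2: interior points.} Fix $x_0\in\Pi$. By the Courant--Lebesgue lemma there are disks $B_j$ centered at $x_0$, with radii tending to $0$, and a point $p\in\Sp^2$, such that the traces $v|_{\partial B_j}$ are continuous and converge uniformly to $p$. It suffices to show that
\begin{equation}
\label{eq:esssup}
\operatorname*{ess\,sup}_{B_j}|v-p|\to0,
\end{equation}
for then $v$ has an essential limit at every point, and these limits define a continuous representative.

We shall modify $v$ in $B_j$, respecting the symmetry in \eqref{eq:profile}. If $x_0$ is not on the ray $z=0$, we assume that $B_j$ misses this ray, and we copy each modification to the reflected disk. If $x_0$ is on the ray, then $\sigma p=p$ and all the modifications below commute with $\sigma$. Since $\int_{B_j}|J|\to0$, by \eqref{eq:same} they will not change the degrees when $j$ is large.

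If $p=\e$, comparison with $\Phi_\delta\circ v$ as in Step 1 shows that $f\leq\delta$ in $B_j$ for large $j$. This gives \eqref{eq:esssup}. If $p=-\e$, we argue in the same way with $\pi-f$ in place of $f$.

\medskip
\emph{Step 3: the case $p=(f_0,\psi_0)$ with $0<f_0<\pi$.} Fix a small $\delta$, and take $B=B_j$ with $j$ so large that $|f-f_0|<\delta$ and $|\psi-\psi_0|<\delta$ on $\partial B$. Let $\hat v$ be obtained by replacing $v$ with $\Psi_\delta\circ v$ in $B$. It is again the section of a minimizer, and it has the same function $f$ as $v$. We use the chart
$$(y_1,y_2)\mapsto R_{\psi_0}(\cos y_2\sin y_1,\ \sin y_2,\ \cos y_2\cos y_1),$$
defined for $-1<y_1<\pi+1$ and $|y_2|<1$. In this chart, $\hat v|_B$ is a map $y\in W^{1,2}(B,\R^2)$ with
$$0\leq y_1\leq\pi,\qquad|y_2|\leq\delta,\qquad|y_1-f|\leq\delta.$$
With $D:=\det\nabla y$, the energy density takes the form
$$\cL(\hat v)=\sum_{i,k}\mathsf{g}_{ik}(r,y)\,\nabla y_i\cdot\nabla y_k+\mu(r,y)D^2+V(r,y).$$
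The coefficients are smooth, the matrix $\mathsf{g}$ is positive definite, $\mu>0$, and the whole expression is invariant under $y_2\mapsto-y_2$.

Let $M,\Lambda\geq1$ be constants, to be fixed below independently of $\delta$ and $j$, and assume that $M\delta\leq1$. For either sign, set $\ell(y):=\pm y_1+My_2^2$. Then $|\partial_y\ell|\leq3$ on the range of $y$. For $\lambda\geq\lambda_0:=\max_{\partial B}\ell(y)$ define
$$w:=\big(\exp(\Lambda(\ell-\lambda))-1\big)^+,\qquad Z:=\mathsf{g}^{-1}\partial_y\ell.$$
Let $w'$ be the derivative of $w$ with respect to $\ell$, taken to be $0$ where $\ell\leq\lambda$. The variation $y+twZ$ agrees with $y$ on $\partial B$. Its Jacobian is a polynomial in $t$ whose coefficients are bounded by a multiple of $|D|+|\nabla y|+1$. So it is admissible for small $|t|$, and the derivative of the energy at $t=0$ vanishes.

In computing this derivative, the implied constants depend only on $x_0$ and $n$. As $\partial_yZ=\mathsf{g}^{-1}\partial_y^2\ell+O(1)$ and $\partial_rZ=O(1)$, we have that
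\begin{align*}
\sum_{i,k}\mathsf{g}_{ik}\nabla y_i\cdot\nabla(wZ_k)&=w'|\nabla\ell|^2+2Mw|\nabla y_2|^2+w\,O(|\nabla y|^2+1),\\
\frac{\dd}{\dd t}\Big|_{t=0}\det\nabla(y+twZ)&=\left(w'\,\partial_y\ell\cdot Z+2Mw\,(\mathsf{g}^{-1})_{22}\right)D+w\,O(|D|+|\nabla y|).
\end{align*}
Here $\nabla\ell$ is the gradient of $\ell\circ y$, and $\partial_y\ell\cdot Z\geq0$. Differentiating the coefficients $\mathsf{g}$, $\mu$ and $V$ contributes $w\,O(|\nabla y|^2+D^2+1)$. Therefore
$$\int_B\Big[w'|\nabla\ell|^2+w\left(2M|\nabla y_2|^2+c_0MD^2\right)\Big]\leq C_0\int_Bw\left(|\nabla y|^2+D^2+1\right),$$
where $c_0>0$ and $C_0\geq1$ depend only on $x_0$ and $n$.

Note that $|\nabla y|^2\leq2|\nabla\ell|^2+9|\nabla y_2|^2$, and that $w'=\Lambda(w+1)$ in the set $A_\lambda:=\{x\in B:\ell>\lambda\}$. We fix $M:=\max\{5C_0,C_0/c_0\}$ and $\Lambda:=2C_0$. Then all terms on the right-hand side, except the last one, are absorbed by the left-hand side. As $\ell-\lambda\leq\pi+1$, the function $w$ is bounded, and we get
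$$\int_{A_\lambda}|\nabla\ell|^2\leq C|A_\lambda|\qquad\text{for all }\lambda\geq\lambda_0.$$
The embedding $W^{1,1}_0(B)\subset L^2(B)$, applied to $(\ell-\lambda)^+$, now gives
$$|A_{\lambda'}|\leq C(\lambda'-\lambda)^{-2}|A_\lambda|^2\qquad\text{for all }\lambda'>\lambda\geq\lambda_0.$$
By Stampacchia's lemma \cite[Chapter II, Lemma B.1]{ks}, this inequality implies that $|A_\lambda|=0$ for $\lambda\geq\lambda_0+C|B|^{1/2}$.

Since $\lambda_0\leq\pm f_0+3\delta$ and both signs are allowed, we conclude that
$$|f-f_0|\leq4\delta+C|B|^{1/2}\leq5\delta\qquad\text{a.e. in }B,$$
if $j$ is large. For small $\delta$, the map $v|_B$ thus stays away from the poles. Taking $\psi-\psi_0\in[-\pi,\pi]$, it follows that $(|\psi-\psi_0|-\delta)^+\in W^{1,2}_0(B)$. As $v$ and $\hat v$ have the same energy, $\nu=0$ a.e. where this function is positive. So its gradient is zero, and $|\psi-\psi_0|\leq\delta$ a.e. in $B$. Since $\delta$ is arbitrarily small, \eqref{eq:esssup} follows.
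\end{proof}

\begin{thebibliography}{99}

\bibitem{ak} D. Auckly, L. Kapitanski, Analysis of $S^2$-valued maps and Faddeev's model. Comm. Math. Phys. 256 (2005), 611--620.

\bibitem{bm} G. Bacho, C. Melcher, Existence and large-field asymptotics of Hopfions in a continuum model of frustrated magnets. Preprint, arXiv:2610.13883.

\bibitem{bs} R.A. Battye, P.M. Sutcliffe, Knots as stable soliton solutions in a three-dimensional classical field theory. Phys. Rev. Lett. 81 (1998), 4798--4801.

\bibitem{c} M. Clapp, Entire nodal solutions to the pure critical exponent problem arising from concentration. J. Differential Equations 261 (2016), 3042--3060.

\bibitem{cl} M. Clapp, L. Lopez Rios, Entire nodal solutions to the pure critical exponent problem for the $p$-Laplacian. J. Differential Equations 265 (2018), 891--905.

\bibitem{em} M.J. Esteban, S. M\"uller, Sobolev maps with integer degree and applications to Skyrme's problem. Proc. Roy. Soc. London Ser. A 436 (1992), 197--201.

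\bibitem{f} L.D. Faddeev, Some comments on the many-dimensional solitons. Lett. Math. Phys. 1 (1976), 289--293.

\bibitem{fn} L. Faddeev, A.J. Niemi, Stable knot-like structures in classical field theory. Nature 387 (1997), 58--61.

\bibitem{fh} N. Fusco, J.E. Hutchinson, Partial regularity and everywhere continuity for a model problem from non-linear elasticity. J. Austral. Math. Soc. Ser. A 57 (1994), 158--169.

\bibitem{gms} M. Giaquinta, G. Modica, J. Sou\v{c}ek, Cartesian currents in the calculus of variations I. Springer, Berlin, 1998.

\bibitem{gh} J. Gladikowski, M. Hellmund, Static solitons with nonzero Hopf number. Phys. Rev. D 56 (1997), 5194--5199.

\bibitem{glz} A. Guerra, X. Lamy, K. Zemas, Global minimality of the Hopf map in the Faddeev--Skyrme model with large coupling constant. Comm. Math. Phys. 407 (2026), Paper No. 171.

\bibitem{kl} L.V. Kapitanski, O.A. Ladyzhenskaya, The Coleman principle for finding stationary points of invariant functionals. Zap. Nauchn. Sem. LOMI 127 (1983), 84--102.

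\bibitem{ks} D. Kinderlehrer, G. Stampacchia, An introduction to variational inequalities and their applications. Academic Press, New York, 1980.

\bibitem{kr} A. Kundu, Yu.P. Rybakov, Closed-vortex-type solitons with Hopf index. J. Phys. A 15 (1982), 269--275.

\bibitem{ly1} F. Lin, Y. Yang, Existence of energy minimizers as stable knotted solitons in the Faddeev model. Comm. Math. Phys. 249 (2004), 273--303.

\bibitem{ly2} F. Lin, Y. Yang, Energy splitting, substantial inequality, and minimization for the Faddeev and Skyrme models. Comm. Math. Phys. 269 (2007), 137--152.

\bibitem{s} P. Sutcliffe, Knots in the Skyrme--Faddeev model. Proc. R. Soc. A 463 (2007), 3001--3020.

\bibitem{vk} A.F. Vakulenko, L.V. Kapitanski, Stability of solitons in $S^2$ in the nonlinear $\sigma$-model. Soviet Phys. Dokl. 24 (1979), 433--434.

\bibitem{wz} G. Wang, M. Zhang, The sharp curl-Sobolev inequality. Preprint, arXiv:2607.23827.

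\bibitem{w} J.H.C. Whitehead, An expression of Hopf's invariant as an integral. Proc. Nat. Acad. Sci. U.S.A. 33 (1947), 117--123.

\end{thebibliography}

\end{document}
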